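\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Sym}{Sym}

\title{Simple $n$-fold Boolean Convolution via Depth-First Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of computing $A_1+\ldots+A_n$ for sets
$A_1,\ldots,A_n\subseteq\Z_m$, also known as $n$-fold Boolean convolution with
wraparound. Bringmann and Nakos solved it in time close to linear in the input
plus output size $k$. Their algorithm guesses the output size, discards
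summands when a guess is too small, and restarts whenever Kneser's theorem
reveals a period.

We show that none of these steps is needed. Ordinary divide and conquer runs in
deterministic time $O(k\polylog(mk))$ once a single line is added: after
computing a sum, replace the global modulus by the period of that sum. A short
averaging argument takes the place of Kneser's theorem. We also prove the
required 2-fold routine, so that the whole proof rests only on textbook algebra
and fast polynomial arithmetic.
\end{abstract}

\section{Introduction}

This paper gives a short proof that many subsets of a cyclic group can be added
in near-linear time. We begin with the case of two sets.

\subsection{2-Fold Case}

\subparagraph*{Boolean Convolution and Sumset Computation.}
The sumset of $A,B\subseteq\Z_m$ is $A+B=\{a+b\mid a\in A,\,b\in B\}$. Its
indicator vector is the Boolean convolution, with wraparound, of the indicator
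vectors of $A$ and $B$. We use the language of sets throughout.

\subparagraph*{State of the Art.}
Cole and Hariharan~\cite{CH02} gave a Las Vegas algorithm with expected time
$O(|A+B|\polylog m)$; see~\cite{Vau26} for a recent simple one. Chan and
Lewenstein~\cite{CL15} gave a deterministic almost linear algorithm that needs
a small superset of $A+B$ as advice, and Bringmann and Nakos~\cite{BN21} showed
how to generate this advice. Deterministic time $O(|A+B|\polylog m)$ was then
reached by Bringmann, Fischer and Nakos~\cite{BFN22}.

\subsection{\boldmath$n$-Fold Case}

Given $A_1,\ldots,A_n\subseteq\Z_m$, we want to list their sumset $S$ in time
close to the input plus output size $k$, where
\[
  S:=A_1+\ldots+A_n,\qquad k:=|A_1|+\ldots+|A_n|+|S|.
\]
Already sets of the form $A_i=\{0,x_i\}$ capture Modular Subset Sum, for which
see~\cite{ABJTW19}.

\subparagraph*{Naive Approach.}
One can add the sets along a balanced binary tree. No intermediate sum is
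larger than $S$, but many can be equally large. For a variant of an example
from~\cite{BN21}, take $m=2^\ell$, $n\gg\ell$ and $A_i=\{0,2^{i\bmod\ell}\}$.
Any $\ell$ consecutive sets sum to $\Z_m$, so the tree holds $\Omega(nm/\ell)$
elements, although $k=2n+m$.

\subparagraph*{Our Contribution.}
We give a simpler proof of the main theorem of~\cite{BN21}.

\begin{theorem}[$n$-Fold Sumset Computation, Section~\ref{sec:main}]
\label{thm:main}
The sumset of given sets $A_1,\ldots,A_n\subseteq\Z_m$ can be computed by a
deterministic algorithm whose running time is at most both
\begin{enumerate}
\item[(1)] $O(k\cdot\polylog(mk))$, and
\item[(2)] $k\cdot 2^{O(\sqrt{\log k\cdot\log\log m})}$.
\end{enumerate}
\end{theorem}

Bringmann and Nakos obtain (1) in Las Vegas expected time and (2)
deterministically, so Theorem~\ref{thm:main} contains both parts of their
result. That (1) can be derandomized was shown in~\cite{BFN22}. Thus the bounds
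are known, and our contribution is the algorithm and its analysis.
Section~\ref{sec:overview} explains which ideas are borrowed and which steps
disappear.

\section{Preliminaries and Technical Toolkit}

We work on a word RAM with words of $\Theta(\log(mk))$ bits and store sets as
lists. Logarithms are binary, and inside asymptotic bounds they are understood
to be at least $1$. If $d$ divides $m$, then $A\bmod d$ is the image of
$A\subseteq\Z_m$ under the homomorphism $\Z_m\to\Z_d$. We abbreviate $A+\{h\}$
to $A+h$. An empty summand makes the output empty, so from now on all summands
are non-empty. In particular, $n\le k$.

\subsection{Sumset Computation}

\begin{theorem}[2-Fold Sumsets, \cite{BFN22}, reproved in
Section~\ref{sec:twofold}]\label{thm:twofold}
For $A,B\subseteq\Z_d$, the set $A+B$ can be listed in deterministic time
$O(|A+B|\polylog d)$.
\end{theorem}

\subsection{The Symmetry Group}

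For non-empty $Z\subseteq\Z_d$ let $\Sym(Z):=\{h\in\Z_d\mid Z+h=Z\}$. This is a
subgroup of $\Z_d$, so it is generated by the \emph{period} $d/|\Sym(Z)|$. We
call $Z$ \emph{aperiodic} if $\Sym(Z)=\{0\}$. A shift that fixes a summand
fixes the sum, and a sum contains a translate of each summand:
\begin{equation}\label{eq:mono}
  \Sym(Z)\subseteq\Sym(Z+W),\qquad |Z|\le|Z+W|.
\end{equation}

\begin{lemma}[Computing the Symmetry Group, Section~\ref{sec:sym}]
\label{lem:sym}
For non-empty $Z\subseteq\Z_d$, the number $|\Sym(Z)|$ can be found in
deterministic time $O(|Z|\polylog d)$.
\end{lemma}

\subsection{Growth of Aperiodic Sumsets}

The next lemma is all the additive combinatorics that we need.

\begin{lemma}[Growth Lemma]\label{lem:growth}
Let $X,Y\subseteq\Z_d$ be non-empty with $|Y|\ge2$. If $X+Y$ is aperiodic, then
$|X+Y|\ge|X|+|Y|/3$.
\end{lemma}

\begin{proof}
Let $Z:=X+Y$ and $\delta:=|Z|-|X|$. Each translate $X+y$ with $y\in Y$ consists
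of all but $\delta$ elements of $Z$. Let $r(z):=|X\cap(z-Y)|$ be the number of
$y\in Y$ with $z\in X+y$, so that $z\in Z$ if and only if $r(z)>0$.

First, $r$ varies slowly. If $h=y-y'$ with $y,y'\in Y$, then for all
$z\in\Z_d$ we have $r(z+h)=|(X-h)\cap(z-Y)|$, and hence
\begin{equation}\label{eq:slow}
  r(z)-r(z+h)\le|X\setminus(X-h)|=|(X+y)\setminus(X+y')|\le\delta .
\end{equation}
Second, $r$ is large on average. Fix $x\in X$. Since $x+Y\subseteq Z$,
\[
  \sum_{z\in x+Y}r(z)=\sum_{y\in Y}|(x+Y)\cap(X+y)|\ge|Y|\cdot(|Y|-\delta),
\]
so some $y_0\in Y$ satisfies $r(x+y_0)\ge|Y|-\delta$.

Now let $h$ be a non-zero difference of two elements of $Y$. For any $y\in Y$,
applying \eqref{eq:slow} to the shifts $y-y_0$ and $h$ gives
$r(x+y+h)\ge|Y|-3\delta$. As $x$ and $y$ were arbitrary, $|Y|>3\delta$ would
imply $Z+h\subseteq Z$, and so $Z+h=Z$. Since $Z$ is aperiodic, we conclude
that $|Y|\le3\delta$.
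\end{proof}

\section{Overview and Comparison with Previous Approaches}\label{sec:overview}

By the Growth Lemma, a summation tree is cheap if its root is aperiodic. If
instead some partial sum is periodic, then so is $S$, and we may continue
modulo the period. This can happen at most $\log|S|$ times. We traverse the
tree depth-first and shrink the modulus whenever we can. Each change of the
modulus interrupts only the $O(\log n)$ calls on the stack. The remaining calls
form polylogarithmically many complete subtrees with aperiodic roots, and these
are cheap.

\subparagraph*{The Algorithm of Bringmann and Nakos.}
The idea of playing growth against periodicity in a summation tree is due
to~\cite{BN21}. There the tree is evaluated level by level, and a level may
become too large before any period shows up. They therefore try doubling
guesses for $|S|$, replace the rest of an overfull level by copies of $\{0\}$,
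prove that this truncation never leads to a wrong answer, and restart on
finding a period. In depth-first order there is nothing to guess, truncate or
restart: we compute exactly $n-1$ sumsets, and correctness needs no size
estimate. Their proof also invokes Kneser's theorem, the FFT Lemma
of~\cite{CL15} and Knuth--Morris--Pratt string matching, none of which is used
here. For sums modulo a lattice, see Chen, Hu, Mao and Zhang~\cite{CHMZ26},
whose tools again include symmetry groups and Kneser's theorem.

\subparagraph*{Origins of the Tools.}
The statement of Lemma~\ref{lem:growth} is classical and not tight. Kneser's
theorem (see~\cite{DeV13}) gives $|Y|-1$ in place of $|Y|/3$, and a theorem of
Olson~\cite{Ols84} for arbitrary groups gives $|Y|/2$. Deducing structure from
the slow variation of a representation function is also a known technique;
see Sanders~\cite{San12}. We can afford the weak constant because we apply the
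lemma to the prefix sums of one level. Applied from children to parents, as
Kneser's bound is in~\cite{BN21}, it would lose a constant factor on every
level.

Our proof of Theorem~\ref{thm:twofold} follows the plan of~\cite{BFN22}, which
combines sparse interpolation~\cite{KL88} with the scaling trick
of~\cite{BN21}. We shorten it by computing in one explicit ring. This avoids
the search for irreducible polynomials and elements of large order, as well as
Chinese remaindering over several fields. The order bound behind this ring is a
standard argument for Artin--Schreier extensions; see~\cite{Pop13,BR15} for
sharper bounds.

\section{Warmup: \boldmath$n$-Fold Sumsets without Symmetry}

We first show that the naive approach is efficient when the result is
aperiodic.

\begin{lemma}\label{lem:tree}
Let each node $v$ of a perfect binary tree with at most $L$ levels carry a
non-empty set $Z_v\subseteq\Z_d$, where every inner node carries the sum of its
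children's sets. If the set $Z$ at the root is aperiodic, then
$\sum_v(|Z_v|-1)\le3L|Z|$.
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_q$ be the sets on one level. Put $P_0:=\{0\}$ and
$P_i:=P_{i-1}+Y_i$. Then $P_q=Z$, so every $P_i$ is aperiodic by
\eqref{eq:mono}. We have
\[
  |Y_i|-1\le3\,(|P_i|-|P_{i-1}|),
\]
trivially if $|Y_i|=1$ and by Lemma~\ref{lem:growth} otherwise. Summing over
$i$ shows that the level contributes at most $3|Z|$.
\end{proof}

\section{Algorithm for \boldmath$n$-Fold Sumset Computation}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Pad the input with copies of $\{0\}$ until
$n$ is a power of $2$, which at most doubles $k$, and run
Algorithm~\ref{alg:main}. The modulus $d$ is a \emph{global} variable, so a
period found by one call is used in everything that happens afterwards.

\begin{algorithm}[ht]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{nFoldSumset}{$A_1,\ldots,A_n,m$}
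  \State $d\gets m$ \Comment{global variable}
  \State $Z\gets\textsc{Sum}(\{1,\ldots,n\})$
  \State \Return $\{z+jd\mid z\in Z\bmod d,\ 0\le j<m/d\}$ \label{line:out}
\EndProcedure
\Statex
\Procedure{Sum}{$I$}
  \If{$I=\{i\}$}
    \State $Z\gets A_i\bmod d$ \label{line:leaf}
  \Else
    \State $X\gets\textsc{Sum}(\text{first half of }I)$
    \State $Y\gets\textsc{Sum}(\text{second half of }I)$
    \State $Z\gets(X\bmod d)+(Y\bmod d)$ \label{line:add}
      \Comment{in $\Z_d$, by Theorem~\ref{thm:twofold}}
  \EndIf
  \State $d\gets d/|\Sym(Z)|$ \label{line:shrink}
      \Comment{in $\Z_d$, by Lemma~\ref{lem:sym}}
  \State \Return $Z$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness of Algorithm~\ref{alg:main}]\label{lem:correct}
At all times $d$ divides $m$ and $S+d=S$. Every call of \textsc{Sum} returns at
most $|S|$ elements, and the final output is $S$.
\end{lemma}

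\begin{proof}
Each value of $d$ divides all earlier ones. Hence, by induction on $|I|$, the
set formed in line~\ref{line:leaf} or~\ref{line:add} is
$Z=(\sum_{i\in I}A_i)\bmod d$ for the current $d$. Thus $S\bmod d=Z+W$ for some
non-empty $W\subseteq\Z_d$, and \eqref{eq:mono} gives $|Z|\le|S|$.

The invariant $S+d=S$ says that $S$ is the full preimage of $S\bmod d$ in
$\Z_m$. It holds initially. Line~\ref{line:shrink} replaces $d$ by the period
$e$ of $Z$. By \eqref{eq:mono} the shift by $e$ fixes $S\bmod d$, so it also
fixes the preimage $S$, and the invariant is preserved. Finally,
line~\ref{line:out} lists the preimage of $S\bmod d$, which is $S$.
\end{proof}

\begin{lemma}[Running Time of Algorithm~\ref{alg:main}]\label{lem:time}
The sets returned by all calls of \textsc{Sum} have total size $O(k\log^3k)$,
and the algorithm takes time $O(k\polylog(mk))$.
\end{lemma}

\begin{proof}
The recursion tree has $2n-1$ calls on $L:=\log n+1$ levels. Since $S+d=S$, we
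always have $m/d\le|S|$. Each change of $d$ at least doubles $m/d$, so there
are $D\le\log|S|$ changes.

Say that a call is \emph{loud} if $d$ changes between its start and its end,
and \emph{quiet} otherwise. At most $L$ calls are active at any moment, so at
most $DL$ calls are loud. Descendants of quiet calls are quiet. Hence the quiet
calls split into complete subtrees, each topped by the root or by a child of a
loud call. There are at most $2DL+1$ such subtrees.

Within one of them all calls use the same modulus $d$. The set at its top is
aperiodic in $\Z_d$, because line~\ref{line:shrink} left $d$ unchanged, and it
has at most $|S|$ elements. So Lemma~\ref{lem:tree} applies to each subtree,
and
\[
  \sum_{\text{calls}}|Z|\;\le\;2n+\sum_{\text{calls}}(|Z|-1)
  \;\le\;2n+DL\cdot|S|+(2DL+1)\cdot3L|S|\;=\;O(k\log^3k).
\]

Every input set and every returned set is reduced modulo $d$ once, with
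duplicates removed by sorting. Apart from this, a call takes time
$O(|Z|\polylog m)$ by Theorem~\ref{thm:twofold} and Lemma~\ref{lem:sym}, not
counting its subcalls. Writing the output takes time $O(|S|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:correct} and~\ref{lem:time} give bound~(1), say time
$O(k\log^ck\log^cm)$ with $c\ge3$. For bound~(2) we treat very small $k$ as
in~\cite{BN21}. Adding the sets one at a time, by listing and sorting all
pairwise sums, takes time $O(k^3\log k)$. Interleave this with
Algorithm~\ref{alg:main} and stop when either is done. The time is then
$O(k\log^ck\cdot\min\{k,\log m\}^c)$. This satisfies~(2), because
$\log k\le2^{O(\sqrt{\log k})}$ and
\[
  \min\{k,\log m\}=2^{\min\{\log k,\,\log\log m\}}
  \le2^{\sqrt{\log k\cdot\log\log m}}. \qedhere
\]
\end{proof}

\section{Output-sensitive Sumset Computation}\label{sec:twofold}

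Here we derive Theorem~\ref{thm:twofold} from the standard algorithms for dense
polynomials.

\begin{fact}[{\cite{CK91}, \cite[Chapters 8--10]{GG13}}]\label{fact:poly}
Over any commutative ring with $1$, each of the following takes
$O(t\polylog t)$ additions, subtractions and multiplications:
(a)~multiplying two polynomials of degree at most $t$;
(b)~inverting, modulo $z^t$, a polynomial with constant term $1$;
(c)~evaluating a polynomial of degree less than $t$ at $t$ given points.
\end{fact}

We need a ring that can both count up to $N$ and tell $N$ exponents apart.

\begin{lemma}\label{lem:ring}
Let $N\ge2$, let $p$ be the least prime with $2^p>N$, and let
$R:=\Z_{p^p}[\omega]/(\omega^p-\omega-1)$. Then ring operations and zero tests
in $R$ take time $\polylog N$, and the integers $1,\ldots,N$ are non-zero in
$R$. Moreover, $\omega$ has inverse $\omega^{p-1}-1$, and $1-\omega^j$ is a
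unit whenever $0<|j|<N$.
\end{lemma}

\begin{proof}
Elements of $R$ are polynomials in $\omega$ of degree less than $p$, with
coefficients modulo $p^p>N$, and $p=O(\log N)$ by Bertrand's postulate. So only
the last claim needs an argument.

Any root $\alpha$ of $x^p-x-1$ in an extension of $\F_p$ satisfies
$\alpha^p=\alpha+1$, and hence $\alpha^{p^i}=\alpha+i$ for all $i\ge0$. It thus
has $p$ distinct conjugates, so the polynomial is irreducible and $R/pR$ is a
field. In this field $\omega+i=\omega^{p^i}$, so the products
$\prod_{i\in J}(\omega+i)$ for $J\subsetneq\{0,\ldots,p-1\}$ are powers of
$\omega$. They are pairwise distinct, being distinct polynomials of degree less
than $p$. Therefore $\omega$ has order at least $2^p-1\ge N$ in $R/pR$, and
$1-\omega^j$ is invertible there. That is, $(1-\omega^j)\beta=1-p\gamma$ for
some $\beta,\gamma\in R$. The right-hand side is a unit of $R$, since
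$(p\gamma)^p=0$.
\end{proof}

For the rest of this section, sumsets are taken over $\Z$.

\begin{lemma}\label{lem:superset}
Given non-empty sets $A,B$ of non-negative integers and a set $T$ with
$A+B\subseteq T\subseteq\{0,\ldots,N-1\}$, where $N\ge2$, we can compute $A+B$
in deterministic time $O(|T|\polylog N)$.
\end{lemma}

\begin{proof}
Work over the ring $R$ of Lemma~\ref{lem:ring}, computing powers of $\omega$
and $\omega^{-1}$ by repeated squaring. Let $t:=|T|$, so that
$|A|,|B|\le t\le N$. Let $r(u)\le N$ be the number of pairs $(a,b)\in A\times B$
with $a+b=u$. Compute the first $t$ coefficients of the power series
\[
  \sum_{a\in A}\frac1{1-\omega^az}
  =\sum_{j\ge0}\Big(\sum_{a\in A}\omega^{aj}\Big)z^j
\]
by adding the fractions in a balanced binary tree and then inverting the common
denominator. Do the same for $B$. Since
$(\sum_a\omega^{aj})(\sum_b\omega^{bj})=\sum_{u\in T}r(u)\,\omega^{uj}$,
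multiplying corresponding coefficients yields the first $t$ coefficients of
$G(z):=\sum_{u\in T}r(u)/(1-\omega^uz)$. Now
\[
  P(z):=G(z)\prod_{v\in T}(1-\omega^vz)
  =\sum_{u\in T}r(u)\prod_{v\in T\setminus\{u\}}(1-\omega^vz)
\]
is a polynomial of degree less than $t$. So we obtain all of $P$ by expanding
the product over $T$ in a balanced tree and multiplying by $G$ modulo $z^t$.
Finally, evaluate
\[
  P(\omega^{-u})=r(u)\prod_{v\in T\setminus\{u\}}(1-\omega^{v-u})
  \qquad\text{for all }u\in T.
\]
By Lemma~\ref{lem:ring} the last product is a unit, and so
$P(\omega^{-u})\ne0$ if and only if $r(u)>0$, that is, $u\in A+B$. By
Fact~\ref{fact:poly}, all steps together take $O(t\polylog N)$ ring operations.
\end{proof}

It remains to supply $T$, which the scaling trick does one bit at a time.

\begin{proof}[Proof of Theorem~\ref{thm:twofold}]
View $A,B$ as subsets of $\{0,\ldots,d-1\}$ and let $C$ be their sumset over
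$\Z$. The desired output is $C\bmod d$, and $|C|\le2\,|C\bmod d|$. We compute
$C_j:=C\bmod2^j$ for $j=0,1,\ldots$, starting from $C_0=\{0\}$. The elements of
$(A\bmod2^{j+1})+(B\bmod2^{j+1})$ are smaller than $N:=4\cdot2^j$, and their
residues modulo $2^j$ lie in $C_j$. Hence this sumset is contained in
\[
  T:=C_j+\{0,\ 2^j,\ 2\cdot2^j,\ 3\cdot2^j\},\qquad\text{where }|T|\le4|C|.
\]
Compute it by Lemma~\ref{lem:superset} and reduce it modulo $2^{j+1}$ to get
$C_{j+1}$. As soon as $2^j\ge2d$ we have $C_j=C$. This takes $O(\log d)$ rounds
of time $O(|C|\polylog d)$ each.
\end{proof}

\section{Computing the Symmetry Group}\label{sec:sym}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
The number $g:=|\Sym(Z)|$ divides $d$. It also divides $|Z|$, because $Z$ is a
union of cosets of $\Sym(Z)$. Since $\Sym(Z)$ consists of the multiples of
$d/g$, a divisor $q$ of $d$ divides $g$ if and only if $Z+d/q=Z$. So $g$ is the
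least common multiple of the prime powers $q$ that divide both $|Z|$ and $d$
and pass this test (and $g=1$ if there are none). At most $\log|Z|$ prime
powers divide $|Z|$. Trial division finds them in time $O(|Z|)$, and each test
amounts to sorting and comparing two lists of length $|Z|$.
\end{proof}

\begin{thebibliography}{ABJTW19}

\bibitem[ABJTW19]{ABJTW19}
K.~Axiotis, A.~Backurs, C.~Jin, C.~Tzamos, and H.~Wu.
Fast modular subset sum using linear sketching. In \emph{SODA}, 2019.

\bibitem[BFN22]{BFN22}
K.~Bringmann, N.~Fischer, and V.~Nakos.
Deterministic and Las Vegas algorithms for sparse nonnegative convolution.
In \emph{SODA}, 2022. arXiv:2107.07625.

\bibitem[BN21]{BN21}
K.~Bringmann and V.~Nakos.
Fast $n$-fold Boolean convolution via additive combinatorics.
In \emph{ICALP}, 2021. arXiv:2105.03968.

\bibitem[BR15]{BR15}
F.~E. Brochero Mart\'inez and L.~Reis.
Elements of high order in Artin--Schreier extensions of finite fields $\F_q$.
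arXiv:1509.07478, 2015.

\bibitem[CH02]{CH02}
R.~Cole and R.~Hariharan.
Verifying candidate matches in sparse and wildcard matching.
In \emph{STOC}, 2002.

\bibitem[CHMZ26]{CHMZ26}
L.~Chen, T.~Hu, Y.~Mao, and G.~Zhang.
Dense subset sum in multi-dimension. arXiv:2607.10343, 2026.

\bibitem[CK91]{CK91}
D.~G. Cantor and E.~Kaltofen.
On fast multiplication of polynomials over arbitrary algebras.
\emph{Acta Informatica}, 28, 1991.

\bibitem[CL15]{CL15}
T.~M. Chan and M.~Lewenstein.
Clustered integer 3SUM via additive combinatorics. In \emph{STOC}, 2015.

\bibitem[DeV13]{DeV13}
M.~DeVos.
A short proof of Kneser's addition theorem for abelian groups.
arXiv:1303.3539, 2013.

\bibitem[GG13]{GG13}
J.~von~zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}. Cambridge University Press, 3rd edition, 2013.

\bibitem[KL88]{KL88}
E.~Kaltofen and Y.~N. Lakshman.
Improved sparse multivariate polynomial interpolation algorithms.
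In \emph{ISSAC}, 1988.

\bibitem[Ols84]{Ols84}
J.~E. Olson.
On the sum of two sets in a group. \emph{Journal of Number Theory}, 18, 1984.

\bibitem[Pop13]{Pop13}
R.~Popovych.
Elements of high order in Artin--Schreier extensions of finite fields.
\emph{Matematychni Studii}, 39, 2013.

\bibitem[San12]{San12}
T.~Sanders.
An analytic approach to a weak non-Abelian Kneser-type theorem.
arXiv:1212.0457, 2012.

\bibitem[Vau26]{Vau26}
T.~Vaughn.
A simple Las Vegas algorithm for sparse nonnegative convolution.
arXiv:2608.16123, 2026.

\end{thebibliography}

\end{document}
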